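# Exact Microscopic Distributions of Rapidities in Integrable Quantum Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an integrable quantum gas released from a box of length $L$, and determine the joint distribution of its asymptotic momenta, or rapidities, on the scale $1/L$ of their spacing. For any non-negative, bounded and Lipschitz scattering kernel, we prove that states which asymptotically attain the Yang–Yang free energy have the local statistics of a randomly thinned sine process. Its density before thinning is the Bethe density of states, and its retention probability is the filling factor. We apply this to the Lieb–Liniger gas at every repulsive coupling, density and temperature, including the ground state, and to hard rods. Locally in rapidity, these gases are ideal Fermi gases with rescaled length and chemical potential.

***Introduction.*** When a one-dimensional integrable gas expands along a line, its rapidities become the asymptotic momenta of the particles [1–3]. Their mean distribution has been measured in this way [4,5]. In equilibrium it is predicted by Yang–Yang thermodynamics [6], whose pressure formula was proved for the Lieb–Liniger gas [7] by Dorlas, Lewis and Pulé [8,9]. Recently, Valiente [10] proposed a linear integral equation for this distribution. He also proposed that the Calogero–Sutherland gas, like hard rods, is an ideal Fermi gas with rescaled parameters.

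These results concern the macroscopic distribution, and much less is known about neighbouring rapidities. Impenetrable bosons map onto free fermions [11]. At finite coupling, the expanding wave function acquires a fermionic form [2], and noise correlations have been computed for a few particles [12] and for release from an array [13]. We know of no earlier determination of the microscopic statistics of a released equilibrium gas at finite coupling in the thermodynamic limit.

In this Letter, we obtain these statistics in full. We find that a correspondence with the ideal Fermi gas holds for the whole local joint distribution, provided that the rescalings depend on the rapidity. With constant rescalings, as in Ref. [10], it fails in general even for the mean distribution.

The proof shows that confinement limits the bandwidth of the wave function in rapidity space, and that an equilibrium state uses all the entropy this band allows. It draws on de Branges spaces [14], Landau's counting of band-limited functions [15] and the relative entropy method [16]. Hardy-space bounds were combined with the Pauli principle in integrable field theory by Lechner [17].

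***Asymptotic Bethe ansatz.*** We set $\hbar=2m=k_B=1$. The Lieb–Liniger Hamiltonian is
$$H=-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad 0<c\le\infty .$$
Its phase shift is $\theta(k)=2\arctan(k/c)$. On the line, in the sector $x_1<\dots<x_N$, its generalized eigenfunctions are
$$\Phi_{\mathbf k}(\mathbf x)=\sum_P\mathrm{sgn}(P)\exp\Big[i\sum_jk_{P_j}x_j+\frac i2\sum_{i<j}\theta(k_{P_j}-k_{P_i})\Big].\tag{1}$$
The map
$$\psi\mapsto\hat\psi(\mathbf k)=\frac{1}{\sqrt{(2\pi)^NN!}}\int_{x_1<\dots<x_N}\overline{\Phi_{\mathbf k}}\,\psi\,d\mathbf x\tag{2}$$
is an isometry into the antisymmetric functions in $L^2(\mathbb R^N)$, and it turns $H$ into multiplication by $\sum_jk_j^2$ [18]. We may therefore regard states as density matrices on the fermionic Fock space over $L^2(\mathbb R,dk)$. The rapidities have joint density $|\hat\psi|^2$. After release, the set $\{x_j/2t\}$ acquires this distribution as $t\to\infty$ [2].

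Fix $k_2,\dots,k_N$ and define
$$f(k)=\hat\psi(k,k_2,\dots,k_N),\qquad \Theta(k)=\frac12\Big[Lk+\sum_{l\ge2}\theta(k-k_l)\Big].$$
If $\psi$ vanishes unless all particles lie in $[-L/2,L/2]$, then
$$e^{i\Theta}f\in H^2_+,\qquad e^{-i\Theta}f\in H^2_-,\tag{3}$$
where $H^2_\pm$ are the Hardy spaces of the upper and lower half-planes. Indeed, each term of $e^{i\Theta}f$ is the product of two factors. One is a Fourier integral of $e^{ik(L/2-x_j)}$ with $L/2-x_j\geq0$, which lies in $H^2_+$. The other is a product of functions $e^{i\theta(k-k_l)}$, and $e^{i\theta(k)}=(c+ik)/(c-ik)$ is bounded and analytic in the upper half-plane. The second statement is proved in the same way.

***Quantum gases.*** Now let $\theta$ be any odd function whose derivative $K=\theta'$ is non-negative, bounded and Lipschitz. We call a state *$L$-confined* if it is a mixture of vectors of definite particle number that satisfy (3) for almost all $k_2,\dots,k_N$.

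Let $T\ge0$ and $w(k)=k^2+v(k)$, with $v$ bounded and Lipschitz. Thermal equilibrium corresponds to $v=-\mu$. Suppose that $\varepsilon$, with $\varepsilon-k^2$ bounded, solves the Yang–Yang equation
$$\varepsilon=w-\frac{K*\Lambda}{2\pi},\qquad\Lambda=T\log(1+e^{-\varepsilon/T}).\tag{4}$$
The filling factor is $\vartheta=(1+e^{\varepsilon/T})^{-1}$. At $T=0$ we set $\Lambda=\max(-\varepsilon,0)$ and $\vartheta=1_{\{\varepsilon<0\}}$, and we require $\varepsilon$ to have finitely many zeros.

We assume $\sup K*\vartheta<2\pi$. Then $f\mapsto\vartheta\,(K*f)/2\pi$ is a strict contraction of $L^1$, so the equations
$$\rho=\vartheta\rho_t,\qquad 2\pi\rho_t=1+K*\rho\tag{5}$$
determine the root density $\rho$ and the density of states $\rho_t$. The Yang–Yang pressure is $\mathcal P=\int\Lambda\,dk/2\pi$. For a state $\sigma_L$ with von Neumann entropy $S$, define the excess free energy
$$D_L=\Big\langle\sum_jw(k_j)\Big\rangle-TS(\sigma_L)+L\mathcal P .$$

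Let $\xi_{L,k}$ be the point process formed by the numbers $u_j=L(k_j-k)$. Let $\xi_k$ be the determinantal process with correlation functions $\det[\vartheta(k)\Pi_k(u_i,u_j)]$, where
$$\Pi_k(u,u')=\frac{\sin[\pi\rho_t(k)(u-u')]}{\pi(u-u')}.\tag{6}$$
This is the sine process of density $\rho_t(k)$ with each point kept independently with probability $\vartheta(k)$ [19]. We write $\mathrm{TV}_r$ for the total variation distance between the laws of two processes restricted to $[0,r]$.

**Theorem 1.** *Let $\sigma_L$ be $L$-confined states with $N\le AL$ and $\langle\sum_jk_j^2\rangle\le AL$, for some constant $A$. Then $\liminf D_L/L\ge0$. If $D_L=o(L)$, the following hold as $L\to\infty$.*

*(a) For every bounded, uniformly continuous $F$, we have $L^{-1}\sum_jF(k_j)\to\int F\rho\,dk$ in probability.*

*(b) For every bounded interval $J$ and every $r>0$,*
$$\int_J\mathrm{TV}_r(\xi_{L,k},\xi_k)\,dk\to0.\tag{7}$$

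Part (a) is the expected Yang–Yang distribution [3,6]. Part (b) is our main result. The proof occupies the next four sections. Throughout, $C$ denotes constants independent of $L$.

***Band limitation.*** Put $h=L^{-1/2}$ and $q_m=s+mh$, with an offset $s\in[0,h)$. Divide the rapidity axis into cells $I_m=[q_m,q_{m+1})$. The functions
$$e_{mp}(k)=h^{-1/2}e^{2\pi ipk/h}\,1_{I_m}(k),\qquad m,p\in\mathbb Z,$$
form an orthonormal basis. Denote their occupation numbers by $n_{mp}$, and let $n_m=\sum_pn_{mp}$ be the number of rapidities in $I_m$. Define
$$\ell_m=1+\frac1L\sum_{m'}K(q_m-q_{m'})\,n_{m'},\qquad B_m=\frac{\sqrt L\,\ell_m}{4\pi}.$$
All these operators commute, and $1\le\ell_m\le C$.

**Lemma 1.** *There is an offset $s$ for which*
$$\Big\langle\sum_{m,p}(|p|-B_m)_+^{1/2}\,n_{mp}\Big\rangle\le CL.\tag{8}$$

*Proof.* Take a vector satisfying (3) and fix $k_2,\dots,k_N$. Let $g=e^{i\Theta}f$ and $g^*(k)=\sup_{t>0}|g(k+it)|$. The maximal theorem for $H^2_+$ gives $\|g^*\|_2\le C\|f\|_2$ [20].

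Set $\delta_{mp}=|p|-h\Theta'(q_m)/2\pi$, and consider $p<0$ with $\delta_{mp}\ge1$. With $y=2\pi\delta_{mp}/h$ and $\Theta_m(k)=\Theta(k)-\Theta'(q_m)k$, we have
$$\langle e_{mp},f\rangle=h^{-1/2}\int_{I_m}e^{iyk}g(k)\,e^{-i\Theta_m(k)}\,dk .$$
The function $e^{iyk}g(k)$ has the antiderivative $-i\int_0^\infty e^{iy(k+it)}g(k+it)\,dt$, whose modulus is at most $g^*(k)/y$. Moreover $|\Theta_m'|\le CNh\le C/h$ on $I_m$. Integration by parts gives
$$|\langle e_{mp},f\rangle|^2\le\frac{Ch}{\delta_{mp}^2}\Big[g^*(q_m)^2+g^*(q_{m+1})^2+\frac1h\int_{I_m}(g^*)^2\Big].$$
Multiply by $\delta_{mp}^{1/2}$ and sum over these $p$ and over $m$. The sum over $p$ converges, and $h\sum_mg^*(q_m)^2$ has average $\|g^*\|_2^2$ over $s$. The averaged total is therefore at most $C\|f\|_2^2$.

Positive $p$ are treated in the same way using $H^2_-$. Modes with $\delta_{mp}<1$ contribute at most $\|f\|_2^2$, by Bessel's inequality.

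When $k_1\in I_m$, the value of $B_m$ differs from $h\Theta'(q_m)/2\pi$ by at most $Ch(1+Nh)\le C$. We may thus replace $\delta_{mp}$ by $|p|-B_m$. Integrating over $k_2,\dots,k_N$, multiplying by $N$ and averaging over the mixture shows that (8) holds on average over $s$. Hence it holds for some $s$. ∎

***Free energy.*** Fix this offset and measure the cell numbers $\mathbf n=(n_m)$. Let $\sigma_{\mathbf n}$ be the conditional state, and let $\mathbb E$ denote the average over outcomes. This measurement does not change the law of the rapidities, and
$$S(\sigma_L)\le S(\mathbf n)+\mathbb E\,S(\sigma_{\mathbf n}),$$
where $S(\mathbf n)$ is the Shannon entropy of the outcome. The energy bound gives $\mathbb E\sum_m(1+q_m^2)n_m\le CL$. Comparing with independent geometric variables, we obtain for every $\eta>0$
$$S(\mathbf n)\le C\eta L-\sum_m\log\big(1-e^{-\eta(1+q_m^2)}\big)\le C\eta L+C_\eta\sqrt L .$$
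Thus $S(\mathbf n)=o(L)$.

Given $\mathbf n$, call a mode *inner* if $|p|\le B_m+L^{1/4}$, and *outer* otherwise. The inner modes of $I_m$ span a space $V_m$ of dimension
$$d_m=\frac{\sqrt L\,\ell_m}{2\pi}+O(L^{1/4}).\tag{9}$$
By Lemma 1, the number $N_{\rm out}$ of particles in outer modes satisfies
$$\mathbb E\langle N_{\rm out}\rangle\le CL^{7/8}.\tag{10}$$
The outer modes also have mean entropy $o(L)$. To see this, give them energies $t_{mp}=(|p|-B_m)^{1/2}+q_m^2$. The Gibbs variational inequality bounds their mean entropy by
$$\mathbb E\sum_{\rm outer}\big[\eta\,t_{mp}\langle n_{mp}\rangle+e^{-\eta t_{mp}}\big]\le C\eta L+C_\eta\sqrt L .$$

For a subspace $W\subset V_m$, let $\sigma_W$ be the reduction of $\sigma_{\mathbf n}$ to the Fock space over $W$. Let $\tau_W$ be the quasi-free state in which every mode of $W$ has occupation $\vartheta(q_m)$. Define
$$\Delta(W)=\varepsilon(q_m)\langle N_W\rangle-TS(\sigma_W)+\Lambda(q_m)\dim W .$$
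Entropy is subadditive for number-conserving fermionic states [21], so $\Delta$ is superadditive over orthogonal subspaces. Furthermore,
$$\Delta(W)\ge\kappa(q_m)\,\|\sigma_W-\tau_W\|_1^2,\tag{11}$$
with $\kappa=T/2$ for $T>0$ and $\kappa=|\varepsilon|/4$ for $T=0$.

For $T>0$, Eq. (11) is Pinsker's inequality [22], because $\Delta/T$ is the relative entropy of $\sigma_W$ with respect to $\tau_W$. For $T=0$, the state $\tau_W$ is empty or full, and $\Delta/|\varepsilon|$ is the mean number of particles or holes, respectively. This number is at least $1-\mathrm{Tr}\,\sigma_W\tau_W\ge\|\sigma_W-\tau_W\|_1^2/4$.

**Lemma 2.** $\ \mathbb E\sum_m\Delta(V_m)\le D_L+o(L)$.

*Proof.* Insert (9) and the definition of $\ell_m$ into $\sum_md_m\Lambda(q_m)$. The function $\Lambda$ and its derivative have Gaussian decay, so the Riemann sums have errors $O(h)$. Using (4),
$$\sum_md_m\Lambda(q_m)=L\mathcal P+\sum_m\big[w(q_m)-\varepsilon(q_m)\big]n_m+O(L^{3/4}).\tag{12}$$
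Replacing each rapidity by the left end of its cell changes $\langle\sum_jw(k_j)\rangle$ by $O(hL)$. Subadditivity and the entropy bounds above give
$$S(\sigma_L)\le\mathbb E\sum_mS(\sigma_{V_m})+o(L).$$
Together with (12), these facts yield
$$D_L\ge\mathbb E\sum_m\big[\varepsilon(q_m)n_m-TS(\sigma_{V_m})+d_m\Lambda(q_m)\big]-o(L).$$
Since $\varepsilon$ is bounded below, Eq. (10) allows us to drop the outer particles from $n_m$ at a cost $o(L)$. ∎

As $\Delta\ge0$, this proves $\liminf D_L/L\ge0$. From now on $D_L=o(L)$, so that
$$\mathbb E\sum_m\Delta(V_m)=o(L).\tag{13}$$

***Distribution of rapidities.*** Apply (11) to each inner mode. Superadditivity and the Cauchy–Schwarz inequality give
$$\big|\langle N_{V_m}\rangle-\vartheta(q_m)d_m\big|^2\le d_m\Delta(V_m)/\kappa(q_m).$$
We sum the absolute differences over three groups of cells.

- Cells in a bounded set on which $\kappa$ is bounded below contribute $o(L)$ on average, by (13) and $\sum d_m\le CL$.
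- At $T=0$, cells within $\eta$ of a zero of $\varepsilon$ contribute at most $C\eta L$, since both terms lie in $[0,d_m]$.
- Cells with $|q_m|>1/\eta$ contribute at most $C\eta^2L$ on average, by the energy bound and the decay of $\vartheta$.

Adding the outer particles, we find $\mathbb E\sum_m|n_m-\vartheta(q_m)d_m|=o(L)$.

Let $\rho_L$ be the histogram equal to $n_m/(Lh)$ on $I_m$. For $k\in I_m$ we have $\ell_m=1+(K*\rho_L)(k)+O(h)$. Hence
$$\mathbb E\,\Big\|\rho_L-\frac{\vartheta}{2\pi}(1+K*\rho_L)\Big\|_1\to0 .$$
The contraction property now gives $\mathbb E\|\rho_L-\rho\|_1\to0$, which proves (a). It also gives
$$\sup_m\big|d_m/\sqrt L-\rho_t(q_m)\big|\to0\quad\text{in probability}.\tag{14}$$

***Microscopic statistics.*** Since $\mathrm{TV}_r\le1$, it suffices to prove (7) for compact $J$ on which $\kappa$ is bounded below. Choose $k$ uniformly in $J$, independently of $\mathbf n$. In this section, limits as $L\to\infty$ are taken in probability with respect to $(k,\mathbf n)$.

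Let $I_m$ be the cell containing $k$, and use the coordinate $u=L(k'-k)$. The window $[0,r]$ lies inside this cell with probability $1-O(h)$. Let $\chi$ be the projection onto the window. We use the same symbol for a subspace and its projection, and write $V=V_m$ and $V^\perp=1_{I_m}-V$. Let $\gamma$ be the one-body density matrix of $\sigma_{\mathbf n}$, so that $0\le\gamma\le1$.

We need three facts. First, integrating over the position of the window and using (10) gives
$$\alpha:=\mathrm{Tr}(\chi V^\perp\gamma V^\perp),\qquad \mathbb E\int_J\alpha\,dk\le\frac rL\,\mathbb E\langle N_{\rm out}\rangle\to0.\tag{15}$$

Second, regard the cell as a circle of length $\sqrt L$. Then $V$ has the Dirichlet kernel
$$V(u,u')=\frac{\sin[\pi d_m(u-u')/\sqrt L]}{\sqrt L\,\sin[\pi(u-u')/\sqrt L]},$$
and the orthonormal basis
$$\varphi_j(u)=(\sqrt L/d_m)^{1/2}\,V(u,j\sqrt L/d_m),\qquad j\in\mathbb Z/d_m\mathbb Z.$$
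By (14), $V\to\Pi_k$ and $\varphi_j\to s_j:=\rho_t^{-1/2}\Pi_k(\cdot,j/\rho_t)$, uniformly on the window. By the sampling theorem, the $s_j$ form an orthonormal basis of the range of $\Pi_k$.

Third, fix $M$ and let $W_k$ be the span of the $\varphi_j$ with $|j|\le M$. Moving $k$ around the cell in steps $(2M+1)h/d_m$ produces $\lfloor d_m/(2M+1)\rfloor$ mutually orthogonal subspaces of $V$. By superadditivity,
$$\int_{I_m}\Delta(W_k)\,dk\le\frac{h\,\Delta(V_m)}{\lfloor d_m/(2M+1)\rfloor}\le\frac{C_M}{L}\,\Delta(V_m).$$
Equations (11) and (13) therefore imply
$$\|\sigma_{W_k}-\tau_{W_k}\|_1\to0.\tag{16}$$

Let $\mathsf a(f)$ be the fermionic annihilation operator for a unit vector $f\in L^2[0,r]$. Decompose
$$\mathsf a(f)=\mathsf a(W_kf)+\mathsf a((V-W_k)f)+\mathsf a(V^\perp f).$$
The squared norm of the second term tends to $\sum_{|j|>M}|\langle s_j,f\rangle|^2$, which vanishes as $M\to\infty$. The third term satisfies $\langle\mathsf a^\dagger(V^\perp f)\mathsf a(V^\perp f)\rangle\le\alpha$.

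Now consider the expectation of $\mathsf a^\dagger(f_1)\cdots\mathsf a^\dagger(f_n)\,\mathsf a(f_n')\cdots\mathsf a(f_1')$ in $\sigma_{\mathbf n}$, and replace its arguments one at a time by their projections onto $W_k$. A factor with argument in $V^\perp$ can be anticommuted to the nearest end of the product. All other factors have norm at most one, so that term is at most $\sqrt\alpha$ in modulus.

After the replacements, Eq. (16) lets us evaluate the expectation in $\tau_{W_k}$ by Wick's rule. Taking $L\to\infty$ and then $M\to\infty$, we obtain the limit
$$\det\big[\vartheta(k)\langle f_i',\Pi_kf_j\rangle\big].$$
These are the moments of the quasi-free state $\tau_k$ with one-body density matrix $\vartheta(k)\chi\Pi_k\chi$. Hence $\sigma_{\mathbf n}\to\tau_k$ in trace norm on the Fock space over any fixed finite-dimensional subspace $E\subset L^2[0,r]$.

The mean number of particles in the rest of the window obeys
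$$\mathrm{Tr}\,(\chi-E)\gamma\le2\,\mathrm{Tr}\,(\chi-E)V+2\alpha\ \to\ 2\,\mathrm{Tr}\,(\chi-E)\Pi_k .$$
The limit tends to zero as $E$ increases to $L^2[0,r]$, and so does the corresponding number for $\tau_k$. If this mean number is $\delta\le1$, the state on the window lies within trace distance $3\sqrt\delta$ of its reduction to $E$ tensored with the vacuum. This follows from the gentle measurement lemma [22].

Thus $\sigma_{\mathbf n}\to\tau_k$ in trace norm on the whole window. Measuring the rapidities in $\tau_k$ yields the determinantal process $\xi_k$ [23]. Measurement does not increase the trace distance, and total variation is convex, so averaging over $\mathbf n$ and $k$ proves (7). ∎

The same statistics can be read from a single realization.

**Corollary.** *Suppose that (7) holds for all $r$. For any bounded measurable function $G$ of the configuration in $[0,r]$,*
$$\int_JG(\xi_{L,k})\,dk\to\int_J\langle G(\xi_k)\rangle\,dk\quad\text{in probability}.$$

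*Proof.* Replace $G$ by its average $G_R$ over translations in $[0,R]$. This changes the left side by $O(R/L)$. By (7) with window $r+R$, the mean absolute error is asymptotically at most $\int_J\langle|G_R(\xi_k)-\langle G(\xi_k)\rangle|\rangle\,dk$. This tends to zero as $R\to\infty$, because $\xi_k$ is ergodic [23]. ∎

***Lieb–Liniger gas.*** Here $K(k)=2c/(c^2+k^2)$ and $w=k^2-\mu$.

**Theorem 2.** *Let $0<c\le\infty$, $T\ge0$ and $\mu\in\mathbb R$, with $\mu>0$ if $T=0$. Release the gas from a box of length $L$ with Dirichlet walls. Statements (a) and (b) hold for the grand canonical Gibbs state at $T>0$. They also hold for the canonical Gibbs state, or the ground state if $T=0$, whenever $N/L\to\bar n:=\int\rho\,dk$.*

*Proof for $T>0$.* Equation (4) has a unique solution with $\varepsilon-k^2$ bounded [6,24]. For finite $c$ we have $K>0$ and $\int K=2\pi$, while $\vartheta\le1$ decays at infinity. Hence $\sup K*\vartheta<2\pi$, which is trivial for $c=\infty$.

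States in the box are $L$-confined by (3). Extending a Dirichlet wave function by zero preserves its energy, so $\langle\sum_jk_j^2\rangle=\langle H\rangle$.

Let $\Omega_L(T,\mu)$ be the grand potential in the box, and $\Omega_L^{\rm ring}$ that on a ring. References [8,9] prove that $\Omega_L^{\rm ring}/L\to-\mathcal P$; the case $c=\infty$ is elementary. Dirichlet functions are admissible on the ring, so $\Omega_L^{\rm ring}\le\Omega_L$.

For the converse we use a standard localization [25]. Choose $\zeta$ supported in $[-d,L+d]$ with
$$\sum_{j\in\mathbb Z}\zeta(x+jL)^2=1,\qquad\sum_{j\in\mathbb Z}\zeta'(x+jL)^2\le d^{-2}.$$
Multiplication by $\prod_i\zeta(x_i)$ maps periodic functions isometrically to Dirichlet functions. It raises the kinetic energy by at most $N/d^2$ and does not raise the interaction energy. The min–max principle gives $\Omega_{L+2d}(T,\mu)\le\Omega^{\rm ring}_L(T,\mu-d^{-2})$. Letting $L\to\infty$ and then $d\to\infty$, we obtain
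$$\Omega_L/L\to-\mathcal P.\tag{17}$$

By (17) at $(2T,0)$, every state in the box satisfies $2TS\le\langle H\rangle+CL$. The energy hypothesis of Theorem 1 therefore follows from $N\le AL$ and $D_L\le CL$, after enlarging $A$.

In the grand canonical state, Eq. (17) at $\mu+1$ gives $\langle e^{N/T}\rangle\le e^{CL}$. For large $A$, conditioning on $N\le AL$ thus changes the state by $o(1)$ in trace norm. The conditioned state has $D_L=\Omega_L+L\mathcal P+o(1)=o(L)$, and Theorem 1 applies.

Let $F_N(L)$ be the canonical free energy. The largest term in the conditioned partition sum provides $N_L\le AL$ with
$$F_{N_L}(L)-\mu N_L\le-L\mathcal P+o(L).\tag{18}$$
Theorem 1(a), applied to these canonical states, shows that $N_L/L\to\bar n$.

Now take any $N$ with $N/L\to\bar n$, and fix a small $\delta>0$. Place $N_{(1-\delta)L}$ particles in their Gibbs state on an interval of length $(1-\delta)L$. Place the remaining $\delta\bar nL+o(L)$ particles in the impenetrable ground state on the rest of the box, at an energy cost of at most $C\delta L$. This trial state shows that $F_N(L)-\mu N+L\mathcal P\le C\delta L+o(L)$. Since $\delta$ is arbitrary, Theorem 1 applies again. ∎

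***Zero-temperature limit.*** Let $\mu>0$. The solution of (4) satisfies $\varepsilon'(k)>k$ for $k>0$, and it converges uniformly as $T\to0$ [24]. Its limit therefore solves (4) at $T=0$ and has exactly two zeros $\pm k_F$. Also $\mathcal P(T)\to\mathcal P(0)$.

Let $\Omega_L(0,\mu)$ be the lowest eigenvalue of $H-\mu N$. The Gibbs state at temperature $T$, with entropy $S$, serves as a trial state both at $0$ and at $2T$. This gives
$$\Omega_L(0,\mu)\le\Omega_L(T,\mu)+TS\le2\Omega_L(T,\mu)-\Omega_L(2T,\mu).$$
Using (17) and letting $T\to0$, we find $\limsup\Omega_L(0,\mu)/L\le-\mathcal P(0)$.

The minimizing particle number is $O(L)$, since $H-(\mu+1)N\ge-CL$ and $\Omega_L(0,\mu)\le0$. So (18) holds at $T=0$, and the canonical argument above completes the proof of Theorem 2. ∎

Inside the Fermi sea $\vartheta=1$. The rapidities of the released ground state thus have the bulk statistics of the Gaussian unitary ensemble, however weak the repulsion is.

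***Tonks–Girardeau gas.*** Consider $N$ hard rods of diameter $a$, with centres in a box of length $L$ and $N/L\to\bar n<1/a$. The shift $x_j\mapsto x_j-a\,(j-\frac{N+1}2)$ maps them, both before and after release, onto the gas with $c=\infty$ in a box of length $L'=L-(N-1)a$. It does not change the asymptotic momenta.

Theorem 2 applies with $L'$ in place of $L$, with $\rho_t=1/2\pi$, and with $\vartheta$ the Fermi function at density $\bar n/(1-a\bar n)$. The mean distribution agrees with that of Ref. [10].

The quantum integral equation of Ref. [10] is our Eq. (5) with $\vartheta$ replaced by the bare Fermi function. This replacement is exact for rods, because $\varepsilon-k^2$ is constant. For the Lieb–Liniger gas with finite $c$ and $T>0$, the difference $\varepsilon-k^2$ is not constant. Since $\rho$ determines $\vartheta$ through (5), part (a) shows that the equation of Ref. [10] does not give the thermal distribution there, for any choice of chemical potential.

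***Quantum Calogero–Sutherland model.*** For the pair potential $2\lambda(\lambda-1)/x^2$, the kernel $K$ is a delta function, so Theorem 1 does not apply. The known exact solution [26,27] gives, with $z=e^{(\mu-k^2)/T}$,
$$2\pi\rho=z-(2\lambda-1)z^2+\tfrac12(3\lambda-1)(3\lambda-2)z^3+O(z^4).$$
The coefficients of a Fermi function with constant rescalings of density and fugacity satisfy $c_1c_3=c_2^2$. Here instead $c_1c_3-c_2^2=\lambda(\lambda-1)/2$. The correspondence proposed in Ref. [10] is therefore not exact for $\lambda>1$.

One should not expect (6) to hold for this model either. Its ground state in a harmonic trap expands self-similarly [1], so the asymptotic momenta form a Gaussian $\beta$-ensemble with $\beta=2\lambda$. The local limit of that ensemble depends on $\lambda$ [28].

***Conclusions and outlook.*** We have determined the local joint distribution of rapidities in the released Lieb–Liniger gas. Near a rapidity $k$, it coincides with that of an ideal Fermi gas with
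$$\tilde L=2\pi\rho_t(k)\,L,\qquad\tilde\mu=k^2-\varepsilon(k).$$
Wherever $\vartheta>0$, the limiting process has pair correlation
$$g_2(u)=1-\left(\frac{\sin\pi\rho_tu}{\pi\rho_tu}\right)^2,$$
with no further dependence on $\vartheta$. The width of the antibunching dip therefore gives $\rho_t$, while the mean distribution gives $\rho$. Together they determine the hole density and the Yang–Yang entropy without knowledge of the coupling.

Our convergence is in the mean over $k$, and we have not obtained a rate. Theorem 1 allows generalized Gibbs weights $w$, but we have verified its hypothesis $D_L=o(L)$ only for thermal states and ground states. Other weights, smooth traps and classical gases are left for future work.
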